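# A short proof of the small TT-tensor theorem for the Einstein–scalar field constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gicquaud and Nguyen proved that the conformal Einstein–scalar field constraint equations on a closed manifold are solvable for arbitrary mean curvature, provided that the modified conformal Laplacian is coercive, there are no conformal Killing fields, and the TT-tensor and scalar field momentum are small in $L^2$. We prove this theorem, at the same regularity, from linear elliptic theory, the chain rule and one application of Schauder's theorem. The Lichnerowicz equation is never solved on its own, and there is no minimisation, barrier construction, limiting procedure or bootstrap.

## 1. Introduction

### The theorem

Let $M$ be a closed connected manifold of dimension $n\ge3$. Fix $p>n$ and set
$$N=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad q=\frac p2,\qquad r=\min(q,n).$$
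Thus $n/2<r\le q$. We write $\|\cdot\|_s$ for the $L^s$ norm. The data are:

- a metric $g\in W^{2,q}$;
- functions $\tau,\psi\in W^{1,p}$ and $\pi\in L^p$;
- a symmetric, trace-free, weakly divergence-free tensor $\sigma\in L^p$;
- a function $B\in L^\infty$, of any sign.

For a scalar field with potential $V$ one takes $B=2V(\psi)-\frac{n-1}{n}\tau^2$. With $\Delta=-\nabla^i\nabla_i$, define
$$L=a\Delta+\mathrm{Scal}_g-|d\psi|^2,\qquad (\mathbb LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n\nabla^kW_k\,g_{ij},$$
and $\Delta_{\mathbb L}=-\frac12\mathbb L^*\mathbb L$. The conformal constraint equations for a function $\phi>0$ and a 1-form $W$ are
$$L\phi=B\phi^{N-1}+\frac{|\sigma+\mathbb LW|^2+\pi^2}{\phi^{N+1}},\tag{1}$$
$$\Delta_{\mathbb L}W=\frac{n-1}{n}\phi^Nd\tau-\pi\,d\psi.\tag{2}$$
Equation (1) is the Lichnerowicz equation. Put
$$S=|\sigma|^2+\pi^2,\qquad B_+=\max(B,0),\qquad \kappa=\|d\tau\|_p^2+\|B_+\|_\infty .$$

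**Theorem.** *Assume that $L$ is coercive on $H^1$ and that $(M,g)$ has no nonzero conformal Killing field. There is a constant $C_0=C_0(M,g,\psi,p)>0$ such that, if $S\not\equiv0$ and*
$$\kappa^{\,n-1}\int_M S<(2C_0)^{-n},\tag{3}$$
*then (1)–(2) has a solution $(\phi,W)\in W^{2,q}\times W^{2,q}$ with $\phi>0$. It satisfies*
$$\|\phi\|_{2N}^{N+2}\le2C_0\|S\|_1,\qquad \|\phi\|_\infty^{N+2}\le2C_0\|S\|_r .$$

For fixed $g,\tau,\psi,V$, condition (3) asks only that $\int(|\sigma|^2+\pi^2)$ be small. So the theorem contains the main result of Gicquaud and Nguyen [GN, Theorem 4.1]. Applied to $(\varepsilon\sigma,\varepsilon\pi)$, it also gives their Theorem 3.1.

The hypothesis $S\not\equiv0$ is implicit in [GN], where it is used to bound $\phi$ from below. It cannot be dropped. If $S\equiv0$, $V=0$ and $\tau$ is constant, then (2) gives $W=0$, and (1) gives $\int\phi L\phi\le0$, contradicting coercivity.

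### Previous proofs

Holst, Nagy and Tsogtgerel [HNT] and, in vacuum, Maxwell [M] obtained solutions with arbitrary $\tau$ for $\sigma$ small in $L^\infty$. Nguyen [N] weakened this to smallness in $L^2$ in vacuum, using a fixed point theorem for half-continuous maps. These proofs rest on the solution theory of the Lichnerowicz equation with $B\le0$. Premoselli [P] treated scalar fields with nearly constant $\tau$.

Gicquaud and Ngô [GNgo] gave a short argument by scaling and the implicit function theorem, extended to scalar fields in [GN, §3]. It works along a fixed ray $(\varepsilon\sigma,\varepsilon\pi)$, with a threshold depending on the ray, so it does not give the $L^2$ theorem.

Recently Coudray and Gicquaud [CG] gave a contraction argument in vacuum, which also yields uniqueness under a volume bound. It requires $\|\sigma\|_p$ to be small, with a threshold depending on a bound for $\|\sigma\|_p/\|\sigma\|_2$. It uses the Lichnerowicz solution operator, a subsolution and a bootstrap.

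To my knowledge, the only earlier proof of the full theorem is that of [GN, §4]. It proceeds as follows:

1. Solve (1) for fixed $W$ by minimising regularised functionals on a small ball of $H^1$.
2. Construct a subsolution, prove a comparison principle and remove the regularisation.
3. Reduce to $\mathrm{Scal}_g-|d\psi|^2>0$ and find an invariant set defined by an $L^{2N}$ bound.
4. Improve this bound by induction over a sequence of Lebesgue exponents.
5. Prove a uniform lower bound and continuous dependence for the minimiser, and apply Schauder's theorem.

### What is new

The contribution is the proof, which rests on two observations.

First, the inequality $\phi^{N+1}L\phi\le F$ with $F\ge0$ implies the pointwise bound $\phi^{N+2}\le C\,L^{-1}F$. This gives an $L^{2N}$ estimate and an $L^\infty$ estimate at once, and the same small factor $\kappa\|\phi\|_{2N}^{N-2}$ closes both. This replaces steps 3 and 4.

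Second, these estimates need only a differential inequality. They therefore apply to the fixed points of an explicit truncated map that inverts only linear operators, and they show that the truncations are inactive. This removes steps 1 and 2, and makes the lower bound and continuity in step 5 immediate.

The proof also yields the explicit form (3) of the threshold, and it allows $\sigma\in L^p$ in place of $W^{1,p}$.

The individual devices have precedents. Pointwise bounds from the chain rule and a ground state transform appear in Brezis–Kamin [BK] and Grigor'yan–Verbitsky [GV]. The use of the $L^{2N}$ norm and the energy estimate for (2) follow [GN]. Integral estimates related to Lemma 1 are in [GN, CG]. The lower bound through positivity of the Green operator is Maxwell's idea [M]. The radial retraction in §4 comes from the classical proof of Schaefer's theorem [GT, Theorem 11.3], which Nguyen applied to the constraints in [N].

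## 2. Linear facts

From now on the hypotheses on $L$ and $g$ are in force. The letter $C$ denotes constants depending only on $(M,g,\psi,p)$.

For $s>n/2$, the embedding $W^{2,s}\subset C^0$ is compact, and $W^{1,s}\subset L^{2s}$. Hence $\mathbb L:W^{2,s}\to L^{2s}$ is bounded for $n/2<s\le q$. Also, $W^{2,q}$ is closed under products and under real powers of positive functions, and the product and chain rules hold almost everywhere. The potential $\mathrm{Scal}_g-|d\psi|^2$ lies in $L^q$.

We use two standard facts about linear equations.

**(A) Invertibility.** *For $n/2<s\le q$ and any constant $\lambda\ge0$, the operators $L+\lambda$ and $\Delta_{\mathbb L}$ are isomorphisms $W^{2,s}\to L^s$. Moreover, $\|W\|_N\le C\|\mathbb LW\|_2$ for every 1-form $W\in H^1$.*

Both operators are Fredholm of index zero, and our hypotheses make them injective. The inequality is the conformal Korn inequality combined with Sobolev's. See [CB, HNT] for the theory with rough metrics, and [CG, §3] for the statements on 1-forms in this form.

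Write $G_\lambda=(L+\lambda)^{-1}$ and $G=G_0$. Then $G_\lambda:L^q\to C^0$ is compact, and for $f,f'\in L^q$,
$$\int f\,G_\lambda f'=\int f'\,G_\lambda f,\qquad \|Gf\|_\infty\le C\|f\|_r.\tag{4}$$

**(B) Positivity.** *For each $\lambda\ge0$ there is $c_\lambda>0$ such that $G_\lambda f\ge c_\lambda\int f$ on $M$ whenever $0\le f\in L^q$.*

We recall how (B) follows from the weak Harnack inequality ([T, §5]; see [GT, Theorem 8.18] for bounded coefficients). That inequality concerns a uniformly elliptic operator $-\partial_i(a^{ij}\partial_j\,\cdot)+b$ with $a^{ij}\in L^\infty$ and $b\in L^q$, $q>n/2$. It states that on each small interior ball, the integral of a nonnegative $H^1$ supersolution is at most a fixed multiple of its infimum.

Let $u=G_\lambda f$. Testing the equation with $\min(u,0)$ and using coercivity gives $u\ge0$. The weak Harnack inequality on a finite cover of the connected manifold $M$ then gives $\int u\le C_\lambda\min u$. Taking $f=1$ shows that $\min G_\lambda1>0$. For general $f\ge0$, we obtain
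$$C_\lambda\min u\ge\int u=\int f\,G_\lambda1\ge(\min G_\lambda1)\int f,$$
which is (B).

The only nonlinear result we quote is **Schauder's theorem** [GT, Corollary 11.2]: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.

## 3. The a priori estimate

Since $n(N-2)=2N$, every continuous $\phi\ge0$ satisfies
$$\|\phi^{N-2}\|_n=\|\phi\|_{2N}^{N-2}.\tag{5}$$

**Lemma 1.** *Let $0<\phi\in W^{2,q}$ and $0\le F\in L^q$ satisfy $\phi^{N+1}L\phi\le F$. Then $\phi^{N+2}\le C\,GF$ pointwise, and*
$$\|\phi\|_{2N}^{N+2}\le C\|F\|_1,\qquad \|\phi\|_\infty^{N+2}\le C\|F\|_r .$$

*Proof.* Let $h=G1$, which is positive by (B). Put $w=\phi/h$ and $k=N+2$. Since $Lh=1$, for $v\in W^{2,q}$ we have
$$L(hv)=v+Dv,\qquad\text{where } Dv=a\big(h\Delta v-2\langle dh,dv\rangle\big).$$
In particular $Dw=L\phi-w$. By the chain rule,
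$$D(w^k)=kw^{k-1}Dw-ak(k-1)hw^{k-2}|dw|^2\le kw^{k-1}(L\phi-w).$$
Therefore
$$L(hw^k)\le kw^{k-1}L\phi-(k-1)w^k\le kh^{1-k}F\le CF.$$
By (B), $G$ preserves order, so $hw^k\le C\,GF$. Multiplying by the bounded function $h^{k-1}$ gives the pointwise bound.

The $L^\infty$ bound now follows from (4). For the other bound, (4) and (5) give
$$\int\phi^{2N}\le C\int\phi^{N-2}\,GF=C\int F\,G(\phi^{N-2})\le C\|F\|_1\|\phi^{N-2}\|_n=C\|F\|_1\|\phi\|_{2N}^{N-2},$$
where we used $r\le n$. Divide by $\|\phi\|_{2N}^{N-2}$. ∎

For $0\le\phi\in C^0$, the right side of (2) lies in $L^q$. Let $W_\phi\in W^{2,q}$ be the solution of (2) given by (A), and set
$$A_\phi=|\sigma+\mathbb LW_\phi|^2+\pi^2.$$
Since $\mathbb L\Delta_{\mathbb L}^{-1}:L^q\to L^{2q}$ is bounded, the map $\phi\mapsto A_\phi$ is continuous from $C^0$ to $L^q$ and bounded on bounded sets. Since $\sigma$ is trace-free and divergence-free, it is $L^2$-orthogonal to $\mathbb LW_\phi$. Hence
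$$\int A_\phi\ge\|S\|_1.\tag{6}$$

**Lemma 2.** *There is $C_0=C_0(M,g,\psi,p)>0$ with the following property. If $0<\phi\in W^{2,q}$ satisfies*
$$\phi^{N+1}L\phi\le A_\phi+B_+\phi^{2N},\tag{7}$$
*then $x=\|\phi\|_{2N}$ and $y=\|\phi\|_\infty$ satisfy*
$$x^{N+2}\le C_0\big(\|S\|_1+\kappa x^{N-2}x^{N+2}\big),\qquad y^{N+2}\le C_0\big(\|S\|_r+\kappa x^{N-2}y^{N+2}\big).\tag{8}$$

*Proof.* Write $W=W_\phi$. We first show that
$$\|\mathbb LW\|_{2s}\le C\big(\|d\tau\|_p\|\phi^N\|_{2s}+\|\pi\|_{2s}\big)\qquad\text{for } s=1\text{ and }s=r.\tag{9}$$
For $s=r$, (A) and Hölder's inequality give
$$\|\mathbb LW\|_{2r}\le C\|\Delta_{\mathbb L}W\|_r\le C\big(\|d\tau\|_{2r}\|\phi^N\|_{2r}+\|d\psi\|_{2r}\|\pi\|_{2r}\big),$$
and $2r\le p$. For $s=1$, pair (2) with $W$ and use $\frac1n+\frac12+\frac1N=1$:
$$\tfrac12\|\mathbb LW\|_2^2\le\big(\|d\tau\|_n\|\phi^N\|_2+\|d\psi\|_n\|\pi\|_2\big)\|W\|_N.$$
Since $\|W\|_N\le C\|\mathbb LW\|_2$ and $n<p$, this proves (9).

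Let $F$ be the right side of (7). Then $0\le F\le2S+2|\mathbb LW|^2+B_+\phi^{2N}$, so (9) gives
$$\|F\|_s\le C\big(\|S\|_s+\kappa\|\phi^{2N}\|_s\big)\qquad\text{for } s=1\text{ and }s=r.$$
Finally $\|\phi^{2N}\|_1=x^{N-2}x^{N+2}$, while $r\le n$ and (5) give
$$\|\phi^{2N}\|_r\le C\|\phi^{N-2}\|_n\,y^{N+2}=Cx^{N-2}y^{N+2}.$$
Lemma 1 now yields (8). ∎

## 4. Proof of the theorem

Take $C_0$ from Lemma 2 and define $\rho,m>0$ by
$$\rho^{N+2}=2C_0\|S\|_1,\qquad m^{N+2}=2C_0\|S\|_r.$$
Since $(n-1)(N-2)=N+2$, we have $(2C_0\kappa\rho^{N-2})^{n-1}=(2C_0)^n\kappa^{n-1}\|S\|_1$. So (3) says exactly that
$$C_0\kappa\rho^{N-2}<\tfrac12.\tag{10}$$
Define an equivalent norm on $C^0(M)$ and a closed, bounded, convex set by
$$\nu(u)=\max\Big(\frac{\|u\|_{2N}}{\rho},\frac{\|u\|_\infty}{m}\Big),\qquad K=\{u\in C^0:\ u\ge0,\ \nu(u)\le1\}.$$

**The map.** Set
$$\lambda=\|B\|_\infty m^{N-2},\qquad \varepsilon=\min\big(m,\ c_\lambda m^{-N-1}\|S\|_1\big)>0.$$
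For $u\in K$ define
$$f(u)=\lambda u+Bu^{N-1}+\frac{A_u}{\max(u,\varepsilon)^{N+1}},\qquad Tu=G_\lambda f(u)\in W^{2,q}.$$
Since $0\le u\le m$, we have $\lambda u+Bu^{N-1}\ge0$ and $\max(u,\varepsilon)\le m$. Thus $f(u)\ge m^{-N-1}A_u\ge0$, and (B) and (6) give
$$Tu\ge\varepsilon\qquad\text{for all } u\in K.\tag{11}$$

**A fixed point.** The map $f:K\to L^q$ is continuous and bounded, and $G_\lambda:L^q\to C^0$ is compact. Therefore
$$u\longmapsto\frac{Tu}{\max(1,\nu(Tu))}$$
maps $K$ continuously into a relatively compact subset of $K$. By Schauder's theorem there is $\phi\in K$ with
$$\phi=t\,T\phi,\qquad t=\frac1{\max(1,\nu(T\phi))}\in(0,1].$$
In particular $\phi\in W^{2,q}$, and $\phi>0$ by (11).

**The truncations are inactive.** Since $f(\phi)\ge0$,
$$(L+\lambda)\phi=tf(\phi)\le f(\phi)\le\lambda\phi+B_+\phi^{N-1}+A_\phi\phi^{-N-1}.$$
The terms $\lambda\phi$ cancel, so $\phi$ satisfies (7). Inserting $x\le\rho$ and $y\le m$ into the right sides of (8), and using (10), we get
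$$\|\phi\|_{2N}^{N+2}<\tfrac12\rho^{N+2}+\tfrac12\rho^{N+2},\qquad \|\phi\|_\infty^{N+2}<\tfrac12m^{N+2}+\tfrac12m^{N+2}.$$
Thus $\nu(\phi)<1$. If $t<1$, the definition of $t$ would give $\nu(\phi)=1$. Hence $t=1$, and $\phi=T\phi\ge\varepsilon$ by (11).

Consequently $\max(\phi,\varepsilon)=\phi$, and the equation $(L+\lambda)\phi=f(\phi)$ is exactly (1) with $W=W_\phi$. Equation (2) holds by the definition of $W_\phi$. The bounds in the theorem hold because $\phi\in K$. ∎

**Remark.** If $S$ concentrates while $\int S$ stays fixed, then $m$ and $\lambda$ may be arbitrarily large and $\varepsilon$ arbitrarily small. None of these three constants enters Lemma 2 or condition (10). This is why smallness of $(\sigma,\pi)$ in $L^2$ alone suffices.
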